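\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\m}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fx}{\mathfrak x}
\newcommand{\CC}{{\bf C}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

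\title[The Unramified Correspondence]
{\bf On the Unramified Correspondence for Liftings Defined by Small Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Satake parameters which occur when a representation of a $p$-adic group, or one of its twisted Jacquet modules, is restricted to a reductive subgroup. For every representation of finite length they lie on finitely many translated tori, whose directions are controlled by unipotent orbits. For theta representations of covering groups, and for Iwahori spherical representations with real parameter, we prove for large $p$ that they are exponentials of the infinitesimal characters allowed by an explicit ideal in the enveloping algebra. As an application we prove Ginzburg's conjecture on the unramified correspondence for five commuting pairs in the double cover of $F_4$.
\end{abstract}

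\maketitle

\section{\bf Introduction}

Many of the known explicit cases of Langlands functoriality come from a kernel function. Let $H$ and $G$ be commuting subgroups of a reductive group $M$ over a number field $K$, with ring of adeles ${\bf A}$. Let $V$ be a unipotent subgroup of $M$, and let $\psi_V$ be a character of $V$, both preserved by $H\times G$. Given an automorphic representation $\Theta$ of $M({\bf A})$, or of a cover of it, one lifts a cuspidal representation $\pi$ of $H({\bf A})$ to $G({\bf A})$ by the integral
\begin{equation}\label{lift}
\int\limits_{H(K)\backslash H({\bf A})}\ \int\limits_{V(K)\backslash V({\bf A})}
\varphi_\pi(h)\theta(v(h,g))\psi_V(v)\,dv\,dh .
\end{equation}
Theta correspondences are the case $V=1$, and descents are the case $H=1$.

In \cite{G}, Ginzburg lists three basic questions about \eqref{lift}: cuspidality, nonvanishing, and the relation between the unramified components of $\pi$ and of its lift. For $M=F_4$ he shows that the first two can be treated using the unipotent orbits which support the Fourier coefficients of $\Theta$. He leaves the third aside as a problem of a different kind, and formulates a conjecture about it for five commuting pairs.

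The third question has been answered for many individual kernels, each time by a separate computation. See \cite{R} for the Weil representation, \cite{M-S} for the groups of type $E$, and \cite{B-F-G}, \cite{F-G} for covering groups. There is a parallel list of computations of infinitesimal characters, for example \cite{H-P-S} and \cite{Li}. Where both answers are known they agree. The purpose of this paper is to treat the third question for arbitrary $H$, $G$ and $V$, and to explain this agreement.

The problem is local. Fix a finite place at which the groups are split, with residue field of order $q$. Put $L=H\times G$, and let $T$ be a maximal split torus of $L$. For $\mu\in\ft^*_\CC$ let $q^\mu$ denote the corresponding point of the dual torus. The Satake class of every unramified subquotient of the twisted Jacquet module $\Theta_{V,\psi_V}$ meets a certain set $\cX(\Theta)$, defined in Section four. We prove three results about this set.

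The first, Theorem \ref{th1}, holds for every $\Theta$ of finite length. It states that
\[
\cX(\Theta)=\chi_1q^{\fa_1}\cup\dots\cup\chi_rq^{\fa_r},
\]
where the $\fa_i$ are rational subspaces of $\ft^*_\CC$. These subspaces lie in the image of the unipotent orbits of $\Theta$ under the moment map. It follows that a condition on orbits alone forces the Satake class on $H$ to determine the one on $G$, up to a bounded number of possibilities given by monomial formulas.

The second, Theorem \ref{th2}, is the main result. Let $\Theta$ be the theta representation of a cover of a simply connected group, or any irreducible Iwahori spherical representation with real parameter, and assume that the residue characteristic is large. Let $J(\Theta)$ be the common annihilator of the simple highest weight modules whose highest weights are the exponents of $\Theta$. Then
\begin{equation}\label{main}
\cX(\Theta)\subset\{\,q^\mu:\ \mu\ \text{is an infinitesimal character of $\fl$ allowed by}\ J(\Theta)\,\}.
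\end{equation}
For instance, suppose that $J(\Theta)$ matches infinitesimal characters by the rule $\mu_G=\iota(\mu_H)+\mu_0$, where $\iota$ is a homomorphism of dual groups. Then the Satake classes satisfy $s_G=\iota(s_H)q^{\mu_0}$. Thus for these kernels unramified functoriality follows from a statement about one complex enveloping algebra. For covering groups, \eqref{main} is a statement about characters of a lattice specified in subsection 4.2.

The third, Theorem \ref{th3}, determines the unramified correspondence for the pairs
\[
(SL_3,SL_3),\quad (SL_2\times SL_2,Sp_4),\quad (SL_2,SL_4),\quad (SO_3,G_2),\quad (SL_2,Sp_6)
\]
in the minimal representation of the double cover of $F_4$, in every odd residue characteristic. It proves the unramified Howe duality conjectured in \cite[3.6]{G}. For the second pair, uniqueness has to be understood up to the order of the two factors $SL_2$.

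These results restrict the parameters which can occur. We do not address the nonvanishing of \eqref{lift}, and we do not claim that the tori in Theorem \ref{th1} always come from homomorphisms of $L$ groups.

The method is as follows. In Section two we show that every twisted Jacquet module can be reduced to Fourier coefficients of constant terms, by a bounded sequence of expansions and root exchanges which respects the action of a torus. Root exchange is due to Ginzburg, Rallis and Soudry \cite{G-R-S}. The idea of organizing it by deforming a grading is taken from Gomez, Gourevitch and Sahi \cite{G-G-S}; see also the reduction principle of \cite{G-G-K-P-S}. In Section three we read the same sequence of steps in three settings: for $p$-adic representations, for coadjoint orbits, and for ideals in the enveloping algebra. Section four compares the three. Translated tori of this kind appear in the work of Sakellaridis \cite{S} on spherical varieties, and their infinitesimal counterparts in the work of Knop \cite{Kn} and Kitagawa \cite{Ki}. Section five is devoted to $F_4$.

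\section{\bf Root Exchange}

\subsection{\bf General Notations}

Let $F$ be a finite extension of ${\bf Q}_p$, with uniformizer $\varpi$, residue field of order $q$, and a nontrivial additive character $\psi_F$. We fix an embedding of fields $F\subset\CC$, and use it to extend scalars. In this Section $k$ denotes either $F$ or $\CC$.

Let $M$ be a split connected reductive group. Lie algebras are denoted by gothic letters, and we identify $\m$ with $\m^*$ by a nondegenerate invariant form. A \emph{grading element} is an element $h\in X_*(S)\otimes{\bf Q}\subset\m$, where $S$ is a split torus. We write $\m^h_r$ for the eigenspace of $\ad h$ with eigenvalue $r$, and define $\m^h_{\ge r}$ and $\m^h_{>r}$ accordingly. In an $\mathfrak{sl}_2$ triple $(e,h,\varphi)$ we always have $[h,\varphi]=-2\varphi$. We call the triple, or $\varphi$, \emph{distinguished} in $M$ if every $k$-split torus which centralizes the triple is central in $M$. The zero triple is allowed.

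A \emph{datum} is a triple $D=(T,\fu,\psi)$. Here $T\subset M$ is a split torus, $\fu$ is the Lie algebra of a unipotent subgroup normalized by $T$, and $\psi$ is a $T$ invariant linear form on $\fu$ which vanishes on $[\fu,\fu]$.

\subsection{\bf The Two Basic Steps}

Let $D$ be a datum. Let $x\notin\fu$ be a nilpotent weight vector for $T$, of weight $\beta$, such that
\begin{equation}\label{adm}
[x,\fu]\subset\fu,\qquad \psi([x,[x,\fu]])=0 .
\end{equation}
To $x$ we attach a set of data, the \emph{successors} of $D$.

\smallskip
{\bf Expansion.} Suppose that $\psi([x,\fu])=0$. For $\xi\in k$, extend $\psi$ to $\fu+kx$ by $\psi_\xi(x)=\xi$. The successors are the data $D_\xi=(T_\xi,\fu+kx,\psi_\xi)$, where $T_0=T$, and $T_\xi=(\ker\beta)^\circ$ for $\xi\ne0$.

\smallskip
{\bf Exchange.} Suppose that $\psi([x,\fu])\neq0$. Put $\fu_0=\{u\in\fu:\psi([x,u])=0\}$. This is a $T$ stable hyperplane which contains $[\fu,\fu]$ and $[x,\fu]$. The only successor is $D'=(T,\fu_0+kx,\psi')$, where $\psi'=\psi$ on $\fu_0$ and $\psi'(x)=0$.

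\smallskip
In the case of an exchange, we choose $y\in\fu$ of weight $-\beta$ such that $z=[x,y]$ satisfies $\psi(z)=1$. We may assume that $\psi(y)=0$. This is automatic if $\beta\ne0$, and otherwise we subtract a multiple of $z$. The space $\fu_0\cap\ker\psi$ is an ideal in $\fu+kx$, and the quotient is the Heisenberg algebra with basis $x,y,z$.

A \emph{development} of $D$ is a tree of data with root $D$, in which the children of each vertex which is not an end are all the successors for one choice of $x$. Its length is the largest number of steps along a branch.

\begin{lemma}\label{absorb}
Let $h$ be a grading element fixed by $T$. Suppose that $\fu\subset\m^h_{\ge0}$ and $\m^h_{>2}\subset\ker\psi$. Then $D$ has a development of length at most $\dim M$, whose ends $(T',\fu',\psi')$ satisfy
\[
\m^h_{\ge2}\subset\fu'\subset\fu+\m^h_2,\qquad \psi'=\psi\ \text{ on }\ \fu\cap\m^h_{\ge2}.
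\]
\end{lemma}

\begin{proof}
Suppose that $\m^h_{\ge2}\not\subset\fu$. The algebra $\fu$ acts nilpotently on $\m^h_{\ge2}/(\fu\cap\m^h_{\ge2})$, so its space of invariants is nonzero and $T$ stable. Hence there is a weight vector $x\in\m^h_{\ge2}$, not in $\fu$, with $[x,\fu]\subset\fu\cap\m^h_{\ge2}$. Since $[x,\m^h_{\ge2}]\subset\ker\psi$, condition \eqref{adm} holds, and in the case of an exchange $\fu_0$ contains $\fu\cap\m^h_{\ge2}$. Thus every successor satisfies the hypotheses of the Lemma and has a larger intersection with $\m^h_{\ge2}$. We repeat the process.
\end{proof}

\subsection{\bf Reduction to Constant Terms}

We say that $D$ is \emph{terminal} if there are a parabolic subgroup $P_1=M_1U_1$ with $T$ central in $M_1$, and a distinguished triple $(e,h,\varphi)$ in $\m_1$, such that
\begin{equation}\label{term}
\fu_1+(\m_1)^h_{\ge2}\ \subset\ \fu\ \subset\ \fu_1+(\m_1)^h_{\ge1},
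\end{equation}
and $\psi=\varphi$ on the first of these spaces. The form $\varphi([\cdot,\cdot])$ is nondegenerate on $(\m_1)^h_1$, and the exponentials of elements of this space centralize $T$ and normalize $\fu$. After conjugating by one of them, we may therefore assume that $\psi=\varphi$ on all of $\fu$.

\begin{proposition}\label{reduce}
Every datum has a development whose ends are all terminal, and whose length is bounded in terms of $\dim M$.
\end{proposition}

\begin{proof}
Let $h$ be a grading element fixed by $T$, and let $\varphi\in\m^h_{-2}$. We say that $D$ is \emph{adapted} to $(h,\varphi)$ if
\[
\m^h_{\ge2}\subset\fu\subset\m^h_{>0},\qquad \psi=\varphi\ \text{ on }\ \m^h_{\ge2}.
\]
In this case $T$ fixes $\varphi$. Since $T\exp\fu$ lies in a Borel subgroup, every datum is adapted to $(h,0)$ for a suitable small regular $h$.

Let $D$ be adapted to $(h,\varphi)$. We will construct a development of bounded length, in which each end is either terminal, or adapted to a pair whose nilpotent element has an orbit of larger dimension than that of $\varphi$. Applying this at most $\dim M+1$ times proves the Proposition.

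By the graded Jacobson--Morozov theorem in the centralizer of $T$, there is a triple $(e,h_0,\varphi)$ fixed by $T$ such that $Z=h-h_0$ commutes with it. Let $A$ be a maximal split torus of the centralizer of this triple, with $T\subset A$ and $Z\in X_*(A)\otimes{\bf Q}$. A small change of $Z$ in $X_*(A)\otimes{\bf Q}$ can only enlarge $\m^h_{>0}$ and shrink $\m^h_{\ge2}$, so it keeps $D$ adapted. Hence we may assume that $Z$ and $A$ have the same centralizer $M_1$.

Put $h_t=h_0+tZ$. Call $t$ critical if $\ad Z$ is nonzero on $\m^{h_t}_0+\m^{h_t}_2$. There are at most $2\dim M$ critical values. We increase $t$, starting from $t=1$. The datum remains adapted to $(h_t,\varphi)$ for all $t$ below the next critical value $s$. We now explain how to reach $s$.

Let $\fx$ be the sum of the negative eigenspaces of $\ad Z$ in $\m^{h_s}_0$. For $t$ slightly less than $s$ we have
\[
\m^{h_t}_{>0}=\m^{h_s}_{>0}\oplus\fx,\qquad
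\m^{h_t}_{\ge2}=\m^{h_s}_{>2}\oplus(\m^{h_s}_2\cap\m^Z_{\le0}).
\]
Thus Lemma \ref{absorb} applies to $h_s$. Let $(T',\fu',\psi')$ be one of the resulting ends. Then $\m^{h_s}_{\ge2}\subset\fu'\subset\m^{h_s}_{>0}\oplus\fx$, and on $\m^{h_s}_{\ge2}$ we have
\[
\psi'=\varphi+\varphi',\qquad \varphi'\in\m^{h_s}_{-2}\cap\m^Z_{<0},
\]
with $\varphi'$ fixed by $T'$.

We claim that $\fu'\subset\m^{h_s}_{>0}$. Let $u\in\fu'$ have component $u_0$ in $\fx$. Since $\psi'$ vanishes on $[u,\m^{h_s}_2]$, we get $[u_0,\varphi+\varphi']=0$. If $u_0\ne0$, then its component of highest $Z$ weight commutes with $\varphi$. This is impossible, because $h_0$ has positive weights on $\fx$ and nonpositive weights on the centralizer of $\varphi$. The claim follows, and so the new datum is adapted to $(h_s,\varphi+\varphi')$.

Let $\m^e$ be the centralizer of $e$. The decomposition $\m=[\m,\varphi]\oplus\m^e$ is compatible with $h_0$, $Z$ and $T'$. Removing the components of $\varphi'$ in $[\fx,\varphi]$ one $Z$ weight at a time, from the highest downwards, we obtain
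\[
\varphi+\varphi'=\Ad(g)(\varphi+\varphi''),\qquad g\in\exp\fx,\quad \varphi''\in\m^e,
\]
where $g$ centralizes $T'$. If $\varphi''\ne0$, then $\varphi+\varphi''$ is a point of the Slodowy slice at $\varphi$ other than $\varphi$. Its orbit has larger dimension, and we stop. If $\varphi''=0$, we conjugate the triple, $Z$ and $A$ by $g$. This changes neither $h_s$ nor the critical values, and the new torus $A$ contains $T'$. We then continue from $t=s$.

A branch on which we never stop ends with a datum which is adapted to $(h_t,\varphi)$ for all large $t$. This is \eqref{term}, with $\fu_1=\m^Z_{>0}$. The torus of the datum lies in $A$, so it is central in $M_1$. The triple is distinguished in $M_1$ by the maximality of $A$.
\end{proof}

\section{\bf Three Supports Attached to a Datum}

\subsection{\bf Representations of $p$-adic Groups}

Let $\widetilde M$ be a topological central extension of $M(F)$ by a finite cyclic group of order $n\ge1$. Unipotent subgroups lift to it uniquely. Let $\Theta$ be a smooth representation of $\widetilde M$. For a datum $D$ over $F$, let $\Theta_D$ be the space of coinvariants of $\exp\fu$ with respect to the character $\exp u\mapsto\psi_F(\psi(u))$.

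By a \emph{lattice for $T$} we mean a subgroup $\Lambda\subset\widetilde M$ which projects isomorphically onto $\{\ell(\varpi):\ell\in Y\}$, where $Y$ has finite index in $X_*(T)$. We identify $\Lambda$ with $Y$. For a subtorus $S$, the group $\Lambda_S=Y\cap X_*(S)$ is a lattice for $S$, and $\Lambda/\Lambda_S$ is free. For $\mu\in\ft^*_\CC$ we define a character of $\Lambda$ by
\[
q^\mu(\ell)=q^{\langle\mu,\ell\rangle}.
\]

Let $P(D)$ be the set of characters of $\Lambda$ at which the localization of the $\CC[\Lambda]$ module $\Theta_D$ is nonzero. The support in this sense of an extension of two modules is the union of their supports.

\begin{lemma}\label{padic}
For an expansion, $\chi\in P(D)$ if and only if the restriction of $\chi$ lies in $P(D_\xi)$ for some $\xi\in F$. For an exchange, $P(D)=q^\beta P(D')$.
\end{lemma}

\begin{proof}
Consider an expansion. The group $\exp(Fx)$ acts on $\Theta_D$. By Fourier transform, $\Theta_D$ is the space of compactly supported sections of a sheaf on $F$ with stalks $\Theta_{D_\xi}$; see \cite{B-Z}. If $\beta=0$, then $\Lambda$ acts trivially on the base. Localization commutes with taking stalks, and a sheaf is zero exactly when its stalks are. This gives the assertion.

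If $\beta\neq0$, then $\Theta_D$ is an extension of $\Theta_{D_0}$ by the space of sections over $F^*$. Let $\Lambda'$ be the kernel of $\beta$ in $\Lambda$. The group $\Lambda/\Lambda'$ acts freely on $F^*$ with a compact open fundamental domain. Hence the sections over $F^*$ form the module $\CC[\Lambda]\otimes_{\CC[\Lambda']}E$, where $E$ is the space of sections over that domain. By flatness, its support is the inverse image of the support of $E$. The latter is the union of the sets $P(D_\xi)$, as before.

Consider an exchange. The coinvariants of $\Theta$ for $(\fu_0,\psi)$ form a smooth representation of a Heisenberg group, with central character $\psi_F$. For a vector $v$ in it, let $f_v(r)$ be the image of $\exp(ry)v$ in $\Theta_{D'}$. By the Stone--von Neumann theorem, $v\mapsto f_v$ is an isomorphism onto $C_c^\infty(F,\Theta_{D'})$. Therefore $v\mapsto\int f_v(r)dr$ identifies $\Theta_D$ with $\Theta_{D'}$. For $t\in\Lambda$ we have $f_{tv}(r)=tf_v(\beta(t)r)$. Thus $\Theta_D\simeq|\beta|^{-1}\otimes\Theta_{D'}$, and $|\beta|^{-1}=q^\beta$.
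\end{proof}

\subsection{\bf Coadjoint Orbits}

In the rest of this Section all objects are complex. Let $\cO\subset\m^*$ be a union of orbits. Define
\[
C(D)=\{\eta|_\ft:\ \eta\in\cO,\ \eta|_\fu=\psi\}.
\]

\begin{lemma}\label{class}
Let $(S,\fu',\psi')$ be a terminal end of a development of $D$, with nilpotent element $\varphi\in\cO$. Then $C(D)$ contains the annihilator $\fs^\perp$ of $\fs$ in $\ft^*$.
\end{lemma}

\begin{proof}
At the end itself we may assume that $\psi'=\varphi$. Since $\varphi$ vanishes on the center of $\m_1$, we have $0\in C(S,\fu',\psi')$. It is enough to show that, for a single step, every element of $\ft^*$ whose restriction lies in the set $C$ of a successor lies in $C(D)$.

Let $\eta\in\cO$ extend the character of the successor, and put $\eta_r=\eta\circ\Ad(\exp rx)$. For an expansion, $\eta_r=\psi$ on $\fu$ and $\eta_r=\eta-r\xi\beta$ on $\ft$. In this way we obtain all extensions of $\eta|_{\ft_\xi}$ to $\ft$. For an exchange, $\eta_r=\eta$ on $\ft+\fu_0$ and $\eta_r(y)=\eta(y)+r$. We choose $r$ so that $\eta_r(y)=0$.
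\end{proof}

\subsection{\bf Ideals in the Enveloping Algebra}

Let $J$ be a two-sided ideal of $\cU(\m)$, and put $R=\cU(\m)/J$. Let $Q(D)$ be the set of $\mu\in\ft^*$ for which some $R$ module contains a vector $v\ne0$ with
\[
uv=\psi(u)v\quad(u\in\fu),\qquad tv=\mu(t)v\quad(t\in\ft).
\]
Equivalently, the elements $u-\psi(u)$ and $t-\mu(t)$ generate a proper left ideal of $R$. These sets obey almost the same rules as the sets $P(D)$.

\begin{lemma}\label{alg}
{\bf a)} For an expansion, if $\mu|_{\ft_\xi}\in Q(D_\xi)$ for some $\xi$, then $\mu\in Q(D)$.

{\bf b)} For an expansion, if $\mu\in Q(D)$, then either $\mu|_{\ft_\xi}\in Q(D_\xi)$ for some $\xi\in\CC^*$, or $\mu+j\beta\in Q(D_0)$ for some integer $j$.

{\bf c)} For an exchange, $Q(D)=Q(D')+\beta$.
\end{lemma}

\begin{proof}
Consider an expansion. Let $I$ be the left ideal generated by the elements $u-\psi(u)$ with $u\in\fu$, and $t-\mu(t)$ with $\beta(t)=0$. It is stable under right multiplication by $x$ and by $\ft$. If $\beta\ne0$, choose $t_0$ with $\beta(t_0)=1$ and put $a=t_0-\mu(t_0)$. Then $ax^j=x^j(a+j)$.

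Part a) is clear unless $\beta\ne0$ and $\xi\ne0$. In that case, suppose that $\mu\notin Q(D)$. Then $ba\equiv1$ modulo $I$ for some $b\in R$. Apply the automorphism $\exp(r\ad x)$, which preserves $I$. We obtain
\[
(b_0+b_1r+\dots+b_dr^d)(a-rx)\equiv1
\]
for all $r\in\CC$. Hence $b_0a\equiv1$, $b_ia\equiv b_{i-1}x$ for $1\le i\le d$, and $b_dx\equiv0$. If $b_ix^j\equiv0$, then
\[
b_{i-1}x^{j+1}\equiv b_iax^j=b_ix^j(a+j)\equiv0 .
\]
It follows that $b_0x^{d+1}\equiv0$, and then $x^{d+1}\equiv b_0ax^{d+1}\equiv0$. Since $\xi\ne0$, this gives $I+R(x-\xi)=R$. Thus $\mu|_{\ft_\xi}\notin Q(D_\xi)$.

For b), suppose that the first alternative fails. Then for each $\xi\ne0$, right multiplication by $x-\xi$ is a surjective endomorphism of the noetherian module $E=R/I$. Hence it is invertible. The algebra ${\rm End}_R(E)$ has countable dimension, so these inverses are linearly dependent. Therefore $x$ is algebraic, and hence nilpotent, on $E$. If $\beta=0$ we get $E/Ex\ne0$, as required. If $\beta\ne0$, then $a$ is not surjective on $E$, so it is not surjective on one of the quotients $Ex^j/Ex^{j+1}$. Then $a-j$ is not surjective on $E/Ex$, which means that $\mu+j\beta\in Q(D_0)$.

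For c), fix $\mu$, and let $I$ be the left ideal generated by
\[
u-\psi(u)\quad(u\in\fu_0),\qquad t+\beta(t)yx-\mu(t)\quad(t\in\ft).
\]
Since $[x,y]=z$ and $\psi(z)=1$, this ideal is stable under right multiplication by $x$ and by $y$. We have $\mu\in Q(D')$ if and only if $I+Rx\ne R$. Modulo $I+Ry$ we have $yx\equiv-1$, so $\mu+\beta\in Q(D)$ if and only if $I+Ry\neq R$. We show that both conditions are equivalent to $I\ne R$. If $by\equiv1$ modulo $I$, then applying $\exp(r\ad x)$ gives $b(r)(y+r)\equiv1$, where $b(r)$ is a polynomial with coefficients in $R/I$. If $b(r)$ were nonzero, the left hand side would have positive degree. Hence $1\in I$. The same argument with $\exp(r\ad y)$ applies to $x$.
\end{proof}

\section{\bf The Unramified Correspondence}

Let $L$ be a split connected reductive group, with a homomorphism to $M$ whose kernel is finite. Let $V$ be a unipotent subgroup normalized by $L$. Let $\psi_V$ be an $L$ invariant character of $\fv$; we use the same symbol for the associated character of $V(F)$. The pullback $\widetilde L$ of $\widetilde M$ acts on $\Theta_{V,\psi_V}$.

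Let $TN_L$ be a Borel subgroup of $L$. Denote by $W_L$ the Weyl group, and by $\rho_L$ half the sum of the positive roots. We do not distinguish between $T$ and its image in $M$, except that lattices are always taken inside $X_*(T)$. Consider the datum
\[
D_L=(T,\ \fv+\fn_L,\ \psi_V\oplus0),
\]
and fix a lattice $\Lambda$ for $T$. We define
\[
\cX(\Theta)=q^{\rho_L}P(D_L).
\]

Suppose that an irreducible subquotient of $\Theta_{V,\psi_V}$ is also a subquotient of a principal series of $\widetilde L$. Its normalized Jacquet module along $N_L$ is then nonzero. By exactness, all eigencharacters of $\Lambda$ in this module lie in $\cX(\Theta)$. They are restrictions of Weyl conjugates of the inducing data. In particular, for $n=1$ and $\Lambda=X_*(T)$, the Satake class of every unramified subquotient meets $\cX(\Theta)$.

For a union of orbits $\cO$, put $\cM(\cO)=C(D_L)$. This is the image of the moment map. It consists of those elements of $\ft^*_\CC$ which are conjugate to the semisimple part of $\eta|_\fl$, for some $\eta\in\cO$ with $\eta|_\fv=\psi_V$.

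\subsection{\bf General Kernels}

For a triple $(e,h,\varphi)$ over $F$, let $\Theta_\varphi$ denote the coinvariants for $(\m^h_{\ge2},\varphi)$. Let $\cO(\Theta)$ be the union of the closures of the complex orbits of those $\varphi$ for which $\Theta_\varphi\ne0$. By \cite[Theorem A]{G-G-S}, every degenerate Whittaker quotient attached to $\varphi$ is a quotient of the generalized one. We need the following case:
\begin{equation}\label{ggs}
\text{if $P_1=M_1U_1$, $\varphi\in\m_1$ and $(\Theta_{U_1})_\varphi\ne0$, then $\varphi\in\cO(\Theta)$.}
\end{equation}

\begin{theorem}\label{th1}
Let $\Theta$ be a representation of $\widetilde M$ of finite length. Then $\cX(\Theta)$ is a finite union of sets $\chi_iq^{\fa_i}$. Each $\fa_i$ is a subspace of $\ft^*_\CC$ spanned by weights of $T$ in $\m$, and
\[
\fa_i\subset\cM(\cO(\Theta)).
\]
\end{theorem}

\begin{proof}
Develop $D_L$ over $F$ as in Proposition \ref{reduce}. By Lemma \ref{padic}, $P(D_L)$ is the union, over the ends $D=(S,\fu,\psi)$, of the sets
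\[
\{\chi:\ (\chi q^{-\gamma})|_{\Lambda_S}\in P(D)\}.
\]
Here $\gamma$ is a sum of a bounded number of weights of $T$ in $\m$, and $\fs^\perp$ is spanned by such weights. So there are only finitely many possible pairs $(S,\gamma)$.

Fix $S$, and let $M^S$ be its centralizer. The module $\Theta_D$ is a quotient of $\Theta_{U_1}$, which has finite length. Up to conjugation by $M^S(F)$, there are finitely many pairs $(P_1,M_1)$ with $S$ central in $M_1$. The $n$-th powers of elements of $\Lambda_S$ are central in the inverse image of $M^S(F)$. Hence each of them is annihilated by one nonzero polynomial on all the modules $\Theta_{U_1}$ in question. It follows that all the sets $P(D)$ with torus $S$ lie in one finite set.

The characters of $\Lambda$ which are trivial on $\Lambda_S$ form the torus $q^{\fs^\perp}$. This proves the first assertion. If $P(D)$ is not empty, then $\varphi\in\cO(\Theta)$ by \eqref{ggs}, and Lemma \ref{class} gives $\fs^\perp\subset\cM(\cO(\Theta))$.
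\end{proof}

\begin{corollary}\label{cor1}
Let $L=H\times G$ and $\Lambda=\Lambda_H\times\Lambda_G$. Suppose that whenever $\eta\in\cO(\Theta)$ extends $\psi_V$ and $\eta|_{\mathfrak h}$ is nilpotent, then $\eta|_{\mathfrak g}$ is nilpotent. Then there are an integer $m\geq1$, finitely many characters $c_i$, and homomorphisms of complex tori $\iota_i$, such that every $(\chi_H,\chi_G)\in\cX(\Theta)$ satisfies one of the equations
\[
\chi_G^m=c_i\,\iota_i(\chi_H).
\]
In particular, if $H=1$ then $\cX(\Theta)$ is finite.
\end{corollary}

\begin{proof}
Each $\fa_i$ projects injectively to $\ft_H^*$. So it lies in the graph of a rational linear map from $\ft_H^*$ to $\ft_G^*$. We clear denominators.
\end{proof}

\subsection{\bf Kernels with Real Exponents}

Fix a Borel subgroup $T_MN$ of $M$, with half sum of positive roots $\rho$. We assume that $T$ maps into $T_M$. We consider the following representations $\Theta$, each with a lattice $\Lambda_M$ for $T_M$.

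\smallskip
{\bf I)} Here $n=1$, and $\Theta$ is an irreducible subquotient of a principal series induced from a positive real unramified character. We take $\Lambda_M=X_*(T_M)$. We assume that $p$ is large enough for the results of \cite{C-M-O} to hold for all Levi subgroups.

\smallskip
{\bf II)} Here $M$ is simply connected, $\widetilde M$ is a tame Brylinski--Deligne cover, and $\Theta$ is a theta representation. We assume that $p$ is large enough for the results of \cite{K-O-W} to hold for all Levi subgroups. For the double cover of $F_4$ we only assume that $p$ is odd.

\smallskip
We recall the facts needed in case II; see \cite{G-G} and \cite{K-O-W}. Let $\mathsf q$ be the quadratic form which defines the cover, and put $n_\alpha=n/\gcd(n,\mathsf q(\alpha^\vee))$. The Steinberg elements $h_\alpha(\varpi^{n_\alpha})$ generate a lattice $\Lambda_M$, which is central in $\widetilde T_M$ and stable under the Weyl group. Define $\nu$ by $\langle\nu,n_\alpha\alpha^\vee\rangle=1$ for all simple $\alpha$. Then $\Lambda_M$ acts on $\Theta_N$ by $q^{\nu-\rho}$. The Jacquet modules of $\Theta$ are theta representations of the Levi subgroups.

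In both cases, an \emph{exponent} of $\Theta$ is a real weight $\mu$ such that $q^\mu$ is an eigencharacter of $\Lambda_M$ in the unnormalized module $\Theta_N$. The same definition applies to subquotients of Jacquet modules along standard parabolic subgroups. Their exponents are exponents of $\Theta$.

Let $\cL(\mu)$ be the simple $\m_\CC$ module of highest weight $\mu$, and let $\cL_{M_1}(\mu)$ be its analogue for a standard Levi subgroup. Put
\[
J(\Theta)=\bigcap_{\mu\ \text{an exponent of}\ \Theta}\Ann\cL(\mu).
\]
In case II this is the maximal ideal with infinitesimal character $\nu$.

For any ideal $J$, consider the elements of the center $\mathfrak Z(\fl)$ of $\cU(\fl)$ which lie in
\[
J+\sum_{u\in\fv}\cU(\m)(u-\psi_V(u)).
\]
Let $\cI(J)\subset\ft^*_\CC$ be the set of their common zeros under the Harish-Chandra isomorphism. This is the set of infinitesimal characters allowed by $J$.

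\begin{theorem}\label{th2}
Let $\Theta$ be as in {\rm I} or {\rm II}, and let $\Lambda$ be the part of $\Lambda_M$ which lies over $X_*(T)$. Then for all $L$, $V$ and $\psi_V$,
\[
\cX(\Theta)\subset\{q^\mu:\ \mu\in\cI(J(\Theta))\}.
\]
\end{theorem}

The proof needs two Lemmas. We write $\Var(J)$ for the associated variety of $J$.

\begin{lemma}\label{induce}
Let $P_1=M_1U_1$ be standard, and let $E_1$ be an $\m_1$ module killed by $\Ann\cL_{M_1}(\mu)$. Then $E_1$ lies in the space of $\fu_1$ invariants of an $\m$ module $E$ killed by $\Ann\cL(\mu)$. If $E_1=\cL_{M_1}(\mu')$, we may take $E=\cL(\mu')$.
\end{lemma}

\begin{proof}
Let $\bar\fu_1$ be the opposite nilradical. Put $E'=\cU(\m)\otimes_{\cU(\mathfrak p_1)}E_1$, and let $E$ be the quotient of $E'$ by the largest submodule contained in $\bar\fu_1E'$. Let ${\rm pr}:\cU(\m)\to\cU(\m_1)$ be the projection along $\bar\fu_1\cU(\m)+\cU(\m)\fu_1$. An element $u$ kills $E$ if and only if ${\rm pr}(aub)$ kills $E_1$ for all $a,b\in\cU(\m)$. So $\Ann E$ depends only on $\Ann E_1$, and it increases with it. Since this construction takes $\cL_{M_1}(\mu')$ to $\cL(\mu')$ for every $\mu'$, the Lemma follows.
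\end{proof}

\begin{lemma}\label{wave}
Let $\Theta$ be as in {\rm I} or {\rm II}. Let $P_1=M_1U_1$ be standard, and let $\tau$ be an irreducible subquotient of $\Theta_{U_1}$. Suppose that $\varphi$ is distinguished in $M_1$ and that $\tau_\varphi\ne0$. Then $\tau$ has an exponent $\mu$ such that $\varphi\in\Var(\Ann\cL_{M_1}(\mu))$.
\end{lemma}

\begin{proof}
By \cite{M-W}, and by \cite{P} for covers, $\varphi$ lies in the closure of the wave front set of $\tau$.

\emph{Case II.} The only exponent is $\nu-\rho$. By the main theorem of \cite{K-O-W}, which was conjectured in \cite{G-T}, the geometric wave front set of $\tau$ is a single orbit. Its Springer representation is the $j$-induction of the sign character from the integral Weyl group of $\nu$ in $M_1$. Since $\nu$ is regular and dominant, this is also the open orbit in $\Var(\Ann\cL_{M_1}(\nu-\rho))$; see \cite{J2}.

For the double cover of $F_4$ we argue directly. Here $\Theta$ is minimal. See \cite[Theorem 1]{G} and the local form of its proof, and also \cite{L-S}. By \eqref{ggs}, $\varphi$ is zero or lies in the minimal orbit. If $\varphi=0$ there is nothing to prove. Otherwise the line through $\varphi$ is stabilized by a parabolic subgroup defined over $F$, so $\varphi$ is a long root vector for some maximal split torus. The centralizer of its triple then has split rank three. Since $\varphi$ is distinguished in $M_1$, this group has just one simple root $\alpha$, and $\alpha$ is long. We have $\langle\nu-\rho,\alpha^\vee\rangle=-1/2$. Hence $\cL_{M_1}(\nu-\rho)$ is infinite dimensional, and the variety of its annihilator is the nilpotent cone.

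\emph{Case I.} To simplify the notation, assume that $M_1=M$. Let $\tau^*$ be the Aubert dual of $\tau$. By the Langlands classification, $\tau^*$ is a quotient of the representation obtained by normalized induction from $\delta\otimes q^{-\lambda}$ on a standard parabolic subgroup $P_2=M_2U_2$. Here $\delta$ is a discrete series with real parameter, and $\lambda$ is a real weight of $M_2$ which is nonnegative on the coroots of $U_2$. The parameter of $\delta$ is given by a distinguished triple $(e^\vee,h^\vee,f^\vee)$ in the dual of $M_2$, with $h^\vee$ dominant for $M_2$. By the main theorem of \cite{C-M-O}, the geometric wave front set of $\tau$ is the Barbasch--Vogan dual $d_M(e^\vee)$.

By the second adjunction, the normalized Jacquet module of $\tau^*$ along the parabolic opposite to $P_2$ contains $\delta\otimes q^{-\lambda}$. Aubert duality interchanges opposite Jacquet functors \cite{A}. So the normalized Jacquet module of $\tau$ along $P_2$ has $\delta^*\otimes q^{-\lambda}$ as a subquotient. Therefore $\tau$ has an exponent
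\[
\mu=wh^\vee/2-\lambda-\rho,\qquad w\in W_{M_2}.
\]
Put $\mu'=h^\vee/2-\lambda-\rho$. Then $\Ann\cL_{M_2}(\mu')$ is the maximal ideal containing $\Ann\cL_{M_2}(\mu)$. By Lemma \ref{induce}, $\Ann\cL(\mu)\subset\Ann\cL(\mu')$. It remains to show that $\Var(\Ann\cL(\mu'))$ contains $d_M(e^\vee)$.

On the derived algebra of $\m_2$, the annihilator of $\cL_{M_2}(\mu')$ is the special unipotent ideal of the even element $e^\vee$. By \cite[Proposition 5.10]{B-V}, its variety is the closure of $d_{M_2}(e^\vee)$, and it is weakly unipotent. The latter means that every infinitesimal character $\lambda'$ of the derived algebra which occurs in a tensor product of $\cL_{M_2}(\mu')$ with a finite dimensional module satisfies $|\lambda'|\ge|h^\vee/2|$.

We claim that $\cU(\m)\otimes_{\cU(\mathfrak p_2)}\cL_{M_2}(\mu')$ is simple. If not, it has a highest weight vector outside $\cL_{M_2}(\mu')$. Comparing Casimir eigenvalues gives
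\[
|\lambda'|^2+|\lambda+\gamma|^2=|h^\vee/2|^2+|\lambda|^2,
\]
where $\lambda'$ is as above, and $\gamma\ne0$ is the restriction to the center of $\m_2$ of a sum of roots of $\fu_2$. This is impossible, since $(\lambda,\gamma)\ge0$.

Thus $\cL(\mu')$ is this induced module. The variety of its annihilator is then the closure of the orbit induced from $d_{M_2}(e^\vee)$. That orbit is $d_M(e^\vee)$, by \cite[Appendix]{B-V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Develop $D_L$ over $F$ as in Proposition \ref{reduce}. Define the sets $Q(D)$ using $J(\Theta)$, after extending scalars. We show that
\begin{equation}\label{incl}
P(D)\subset q^{Q(D)}
\end{equation}
at every vertex.

Let $D=(S,\fu,\psi)$ be an end. The group $\Lambda_S$ commutes with $\widetilde T_M$ and with the unipotent elements of $M^S(F)$. Hence it is central in the inverse image of $M^S(F)$. Conjugating by $M^S(F)$, we may assume that $T_M\subset M_1$. Conjugating by a Weyl element, which preserves $\Lambda_M$, we may assume that $P_1$ is standard. We also assume that $\psi=\varphi$ on $\fu$.

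Let $\chi\in P(D)$. By exactness, there is an irreducible subquotient $\tau$ of $\Theta_{U_1}$ with $\tau_\varphi\ne0$, on which $\Lambda_S$ acts by $\chi$. Let $\mu$ be the exponent given by Lemma \ref{wave}. Then $\chi=q^\mu$ on $\Lambda_S$.

We now use the following fact about Whittaker reduction \cite[Section 4]{Gi}. If $\varphi$ lies in the variety of an ideal of $\cU(\m_1)$, then some module killed by this ideal has an eigenvector, with character $\varphi$, for the sum of $(\m_1)^h_{\ge2}$ and any given Lagrangian subspace of $(\m_1)^h_1$. We apply this to $\Ann\cL_{M_1}(\mu)$, and to a Lagrangian containing the isotropic space $\fu\cap(\m_1)_1^h$. The center of $\m_1$ acts on the resulting module by $\mu$. By Lemma \ref{induce}, $\mu|_\fs\in Q(D)$. This proves \eqref{incl} at the ends.

Next we move towards the root. For an exchange, \eqref{incl} passes from $D'$ to $D$ by Lemmas \ref{padic} and \ref{alg} c). For an expansion, let $\chi\in P(D)$. By Lemma \ref{padic} and induction, for some $\xi$ the restriction of $\chi$ equals $q^{\mu'}$ with $\mu'\in Q(D_\xi)$. The quotient of the two lattices is free, so $\mu'$ has an extension $\mu$ with $q^\mu=\chi$. By Lemma \ref{alg} a), $\mu\in Q(D)$.

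Finally, let $\mu\in Q(D_L)$, and let $v$ be a corresponding vector. It is a highest weight vector for $\fl$, so $\mathfrak Z(\fl)$ acts on it by evaluation at $\mu+\rho_L$. The elements which define $\cI(J(\Theta))$ kill $v$. Hence $\mu+\rho_L\in\cI(J(\Theta))$.
\end{proof}

\subsection{\bf Completely Prime Ideals}

To apply Theorem \ref{th2} we need to know the shape of $\cI(J)$. Supports of this kind are shown to be unions of affine subspaces in \cite{Ki}; see also \cite{Kn}. We derive the version which we need from Section three.

\begin{proposition}\label{affine}
Suppose that $V=1$, and that $J$ is primitive and completely prime. Then $\cI(J)=W_L(\mu_0+\fa)$, for some $\mu_0$ and some subspace $\fa\subset\cM(\Var J)$ spanned by weights of $T$.
\end{proposition}

\begin{proof}
Develop $D_L$ over $\CC$. Let $D=(S,\fu,\psi)$ be an end with $Q(D)$ not empty, and let $v$ be a corresponding vector. The datum $D$ is adapted to a pair $(h,\varphi)$, as in the proof of Proposition \ref{reduce}.

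We claim that $\varphi\in\Var J$. If not, there is $f\in J$ of degree $d$ whose symbol $\bar f$ is nonzero at $\varphi$. Taking a component of $f$, we may assume that it has weight $2d$ for $\ad h$. Write $f$ in terms of ordered monomials, with the factors of largest weight on the right. Each monomial either ends with a factor of weight greater than two, which kills $v$, or consists of $d$ factors of weight two. Hence $0=fv=\bar f(\varphi)v$, a contradiction.

By Lemma \ref{class}, $\fs^\perp\subset\cM(\Var J)$. Also, $v$ is killed by $\fu_1$, and $\mathfrak Z(\m_1)$ is integral over $\mathfrak Z(\m)$. So the eigenvalues of $X_*(S)$ on $v$ lie in a countable set which depends only on the infinitesimal character of $J$. By Lemma \ref{alg} b) and c), $Q(D_L)+\rho_L$ is contained in a countable union of affine spaces $\mu_i+\fa_i$. Each $\fa_i$ is spanned by weights and lies in $\cM(\Var J)$.

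Let $B$ be the image of $\mathfrak Z(\fl)$ in $R$. It is a domain, with spectrum $\cI(J)/W_L$. The ring $R$ is a countable increasing union of finitely generated right $B$ modules, in which $1$ is not a torsion element. Hence $R/R\mathfrak b\ne0$ for all maximal ideals $\mathfrak b$ of $B$ outside a countable union of proper closed sets. Let $\lambda$ be a dominant representative of such a $\mathfrak b$. The $\fl$ bimodule $R/R\mathfrak b$ is locally finite for the adjoint action. By \cite{B-G}, a nonzero bimodule of this type has nonzero tensor product with the Verma module of highest weight $\lambda-\rho_L$. This says that $\lambda-\rho_L\in Q(D_L)$.

An irreducible complex variety is not a countable union of proper closed subsets. Therefore $\cI(J)\subset W_L(\mu_i+\fa_i)$ for a single $i$. On the other hand, the symbols of the elements of $J\cap\mathfrak Z(\fl)$ vanish on $\Var J$, and so their restrictions to $\ft^*$ vanish on $\fa_i$. Hence $\dim\fa_i\le\dim\cI(J)$, and the inclusion is an equality.
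\end{proof}

Thus, when $V=1$ and $J(\Theta)$ is primitive and completely prime, all Satake classes in the restriction of $\Theta$ to $L$ meet a single translated torus.

\section{\bf Commuting Pairs in $F_4$}

\subsection{\bf Notations and Statement}

Let $p$ be odd, let $\widetilde M$ be the double cover of $F_4(F)$, and let $\Theta$ be its theta representation. This is the local component of the minimal representation of \cite{G}. In orthonormal coordinates the simple roots are
\[
\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\quad\alpha_3=e_4,\quad
\alpha_4=\tfrac12(e_1-e_2-e_3-e_4).
\]
The coroot of $\alpha$ is $\alpha$ if $\alpha$ is long, and $2\alpha$ if it is short. The lattice $\Lambda_M$ consists of the $y\in{\bf Z}^4$ with $(y,y)\in4{\bf Z}$. We have
\[
\nu=(4,\tfrac32,1,\tfrac12),\qquad \nu-\rho=-(\tfrac32,1,\tfrac12,0).
\]
By \cite{J1}, $J=J(\Theta)$ is the Joseph ideal. It is completely prime, and its variety is the closure of the minimal orbit.

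Let $(H,G)$ be one of the five pairs of \cite[Section 3]{G}, and put $L=H\times G$. We number the pairs as in the table below. In cases 1, 3 and 4 the cover splits over $H$. For $SO_3$ we use the splitting of the group $SL_3$ of short roots which contains it. In these three cases $\Lambda$ is the character lattice of the dual torus of $\widetilde L$, as the bases listed in subsection 5.2 show. The Satake class of an unramified principal series is the Weyl orbit of its inducing character on $\Lambda$.

In cases 2 and 5, $X_*(T)$ has a basis of four orthogonal coroots $\gamma_i$ of long roots, and $\Lambda$ consists of the vectors whose coordinates have even sum. As usual for metaplectic groups, we normalize by a Weyl invariant genuine character. We take either of the two genuine characters $\chi_0$ of the inverse image of $X_*(T)(\varpi)$ which are trivial on $\Lambda$. They are invariant, by the relation $w_\alpha tw_\alpha^{-1}=t\,h_\alpha(\alpha(t)^{-1})$. The Satake parameters of $\chi$ are the numbers $(\chi/\chi_0)(\gamma_i)$. The restriction of $\chi$ to $\Lambda$ determines them up to one common sign.

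\begin{theorem}\label{th3}
Let $\pi$ and $\sigma$ be irreducible subquotients of unramified principal series of the two groups below, with Satake classes $s_H$ and $s_G$. Suppose that $\pi\otimes\sigma$ is a subquotient of $\Theta$. Then $s_G$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|c|c|c}
&\text{groups}&\text{dual groups}&s_G\\ \hline
1&(SL_3,\widetilde{SL}_3)&(PGL_3,PGL_3)&s_H\\
2&(\widetilde{SL}_2\times\widetilde{SL}_2,\widetilde{Sp}_4)&(SL_2\times SL_2,Sp_4)&s_1\oplus s_2,\ \text{ for } s_H=(s_1,s_2)\\
3&(SL_2,\widetilde{SL}_4)&(SO_3,SO_6)&s_H\oplus\diag(q,1,q^{-1})\\
4&(SO_3,\widetilde G_2)&(SL_2,G_2)&\iota_l(s_H)\,\iota_s(\diag(q^{1/2},q^{-1/2}))\\
5&(\widetilde{SL}_2,\widetilde{Sp}_6)&(SL_2,Sp_6)&s_H\otimes\diag(q,1,q^{-1})
\end{array}
\]
Here $\iota_l$ and $\iota_s$ are commuting copies of $SL_2$ in $G_2(\CC)$, attached to a long and a short root. In every case $s_H$ determines $s_G$. Conversely, $s_G$ determines $s_H$, up to the order of $s_1$ and $s_2$ in case 2.
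\end{theorem}

In case 1 the two groups are identified with $SL_3$ as in subsection 5.2. The opposite identification of one of them replaces $s_G$ by its inverse. In case 2 the two factors of $H$ are interchanged by an element of $F_4$ which normalizes $G$.

\subsection{\bf The Five Pairs}

The pairs 1, 2, 3 and 5 are given by root subsystems, each of which is unique up to the Weyl group. For each of the five pairs we choose a conjugate of the embedding in \cite{G}, and a set $\Delta$ of simple roots of $F_4$. The choice is such that $\fn_L$ lies in the nilradical $\fu_\Delta$ of the standard parabolic subalgebra whose Levi part has simple roots $\Delta$. Put
\[
\mu_0=(\nu-\rho)|_\ft+\rho_L,\qquad \cA=\mu_0+{\rm span}(\Delta)|_\ft .
\]
We describe a weight by its values on a list of cocharacters, with those of $H$ first.

\smallskip
{\bf 1)} The simple roots of $H$ are $e_4$ and $\frac12(1,-1,1,-1)$, and those of $G$ are $e_1-e_3$ and $e_2+e_3$. Take $\Delta=\{\alpha_1,\alpha_2\}$. A basis of $\Lambda$ is
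\[
2e_4,\ (1,-1,1,-1);\quad 2(e_1-e_3),\ 2(e_2+e_3).
\]
We have $\mu_0=(1,0;0,-1)$, $\alpha_1=(0,-2;2,0)$ and $\alpha_2=(-2,2;-2,2)$. Hence
\[
\cA=\{(-b,-a;\,a,b)\}.
\]
The long Weyl element of $H$ takes $(-b,-a)$ to $(a,b)$.

\smallskip
{\bf 2)} The positive roots of $H$ are $e_1-e_3$ and $e_2-e_4$. Those of $G$ are $e_1+e_3$, $e_2+e_4$, $\frac12(1,1,1,1)$ and $\frac12(1,-1,1,-1)$. Take $\Delta=\{\alpha_2,\alpha_3\}$. On the coroots $e_1-e_3,\ e_2-e_4;\ e_1+e_3,\ e_2+e_4$ we have $\mu_0=0$, and
\[
\cA=\{(-a,-b;\,a,b)\}.
\]

\smallskip
{\bf 3)} The positive root of $H$ is $e_4$, and those of $G$ are $e_i\pm e_j$ with $i<j\le3$. Take $\Delta=\{\alpha_2\}$. On the basis $2e_4;\ 2e_1,2e_2,2e_3$ of $\Lambda$ we have $\mu_0=(1;1,0,-1)$ and $\alpha_2=(-2;0,0,2)$. Hence
\[
\cA=\{(-a;\,1,0,a)\}.
\]

\smallskip
{\bf 4)} We use the embedding of \cite[3.4.1]{G}. Thus $H$ is principal in the group $SL_3$ with simple roots $\alpha_3,\alpha_4$. The long simple root of $G$ is $\alpha_1$. The root vector for its short simple root is a combination of those for $\alpha_2+2\alpha_3$ and $\alpha_2+\alpha_3+\alpha_4$. Take $\Delta=\{\alpha_2\}$. The cocharacter lattice of $H$ is generated by $y_0=(1,-1,-1,1)$. The simple coroots of $G$ are $y_1=(0,1,-1,0)$ and $y_2=(1,-1,2,0)$. On the basis $y_0;\ 2y_1,2y_2$ of $\Lambda$ we have $\mu_0=(\frac12;1,-1)$ and $\alpha_2=(-2;-2,4)$. Hence
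\[
\cA=\{(-a;\,\tfrac12-a,2a)\}.
\]
Such a weight has value $2a$ on the long root $2y_2$ of the dual group. It has value $1$ on the short root $4y_1+2y_2$, which is orthogonal to $2y_2$.

\smallskip
{\bf 5)} The positive root of $H$ is $e_1+e_2$, and the simple roots of $G$ are $\alpha_2,\alpha_3,\alpha_4$. Take $\Delta=\{\alpha_1\}$. On the coroots $e_1+e_2;\ e_1-e_2,\ e_3+e_4,\ e_3-e_4$ we have $\mu_0=(-\frac32;\frac52,\frac32,\frac12)$ and $\alpha_1=(1;-1,-1,-1)$. Hence
\[
\cA=\{(-a;\,a+1,a,a-1)\}.
\]

\smallskip
In all five cases $\cA$ projects isomorphically onto $\ft_H^*$.

\subsection{\bf Infinitesimal Characters and Functoriality}

Correspondences of infinitesimal characters for dual pairs in simple Lie algebras are computed in \cite{H-P-S} and \cite{Li}. The following argument treats our five commuting pairs together.

\begin{lemma}\label{f4}
In each of the five cases, $\cI(J)=W_L\cA$.
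\end{lemma}

\begin{proof}
We first show that $\cA\subset\cI(J)$. Let $v_0$ be a highest weight vector of $\cL(\nu-\rho)$, and let $f_\beta$ be a root vector for $-\beta$. The vectors on which $f_\beta$ is nilpotent form a submodule. For $\beta=\alpha_1,\alpha_2$ we have $\langle\nu-\rho,\beta^\vee\rangle=-1/2$, so this submodule is zero and $f_\beta$ is injective. The module is integrable for the copy of $\mathfrak{sl}_2$ attached to $\alpha_3$. Conjugating by the reflection in $\alpha_3$, we see that $f_\beta$ is also injective for $\beta=\alpha_2+2\alpha_3$.

In each case, those of these three roots which lie in ${\rm span}(\Delta)$ form a basis of it. Every monomial in the corresponding $f_\beta$ takes $v_0$ to a nonzero vector killed by $\fu_\Delta$, and hence by $\fn_L$. The weights of these vectors, shifted by $\rho_L$, lie in $\cI(J)$ and are Zariski dense in $\cA$. Thus $\cA\subset\cI(J)$.

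By Proposition \ref{affine}, we may now write $\cI(J)=W_L(\mu_0+\fa)$, where $\fa\subset\cM(\Var J)$ is a rational subspace and $\cA\subset\mu_0+\fa$. It remains to prove that $\fa\cap\ft_G^*=0$.

The homogeneous functions of degree two on the minimal orbit form the irreducible representation whose highest weight is twice the highest root. Denoting representations by their dimensions, this representation is $1053$, and
\[
{\rm Sym}^2(52)=1053+324+1,\qquad {\rm Sym}^2(26)=324+26+1.
\]
The restrictions of $52$ and $26$ to $L$ are as follows, where a star denotes the dual.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&52/\fl&26\\ \hline
1&(6,3)+(6,3)^*&(8,1)+(3,3)+(3,3)^*\\
2&(2,2,5)+(2,1,4)+(1,2,4)&1+(2,2,1)+(1,1,5)+(2,1,4)+(1,2,4)\\
3&(3,6)+(2,4)+(2,4)^*&1+(3,1)+(1,6)+(2,4)+(2,4)^*\\
4&(5,7)&(5,1)+(3,7)\\
5&(2,14')&(2,6)+(1,14)
\end{array}
\]
The dimensions of the spaces of $L$ invariants in ${\rm Sym}^2(52)$, ${\rm Sym}^2(26)$ and $26$ are therefore
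\[
(3,2,0),\quad(6,5,1),\quad(4,4,1),\quad(3,2,0),\quad(3,2,0).
\]
So the invariants in $1053$ have dimension $1,2,1,1,1$ respectively. In each case this is the number of simple factors of $H$.

The quadratic Casimir functions of these factors are linearly independent on $\Var J$, because $\fa$ projects onto $\ft_H^*$. Hence on $\Var J$ the Casimir function of $G$ is a linear combination of them. It follows that every vector in $\fa\cap\ft_G^*$ has length zero. This space is rational, and the form is definite on rational vectors. Thus the space is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Theorem \ref{th2} and Lemma \ref{f4}, some Weyl conjugate of the inducing character of $\pi\otimes\sigma$ equals $q^\mu$ on $\Lambda$, with $\mu\in\cA$. In cases 1, 3 and 4, the description of $\cA$ in subsection 5.2 is the relation in the table. In cases 2 and 5, the Satake parameters are $\epsilon q^{\langle\mu,\gamma_i\rangle}$ for a common sign $\epsilon$. The relations in the table hold for either sign.

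To recover $s_H$ in case 3, remove $q,1,q^{-1}$ from the eigenvalues of $s_G$. In case 4, the trace of $s_G$ in the seven dimensional representation is
\[
(q^{1/2}+q^{-1/2})\,{\rm tr}\,s_H+q+1+q^{-1}.
\]
In case 5, ${\rm tr}\,s_G=(q+1+q^{-1})\,{\rm tr}\,s_H$. Cases 1 and 2 are immediate.
\end{proof}

A nonzero intertwining map, in either direction, between $\Theta$ and a tensor product of unramified principal series produces a subquotient as in Theorem \ref{th3}. So the Theorem applies under the hypothesis of the conjecture in \cite[3.6]{G}. We end with the global consequence.

\begin{corollary}
Let $(H,G)$ be one of the five pairs over a number field. Let $\pi$ and $\sigma$ be irreducible cuspidal representations of the groups in the table of Theorem \ref{th3}. Suppose that
\[
\int\limits_{H(K)\backslash H({\bf A})}\ \int\limits_{G(K)\backslash G({\bf A})}
\varphi_\pi(h)\varphi_\sigma(g)\theta((h,g))\,dg\,dh
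\]
is nonzero for some vectors, with $\theta$ in the minimal representation of \cite{G}. Then at almost all places the Satake classes of $\pi$ and $\sigma$ are related as in that table.
\end{corollary}

\begin{proof}
At such a place $v$, the integral gives a nonzero map from $\Theta_v$ to the contragredient of $\pi_v\otimes\sigma_v$. The relations in the table are preserved when both classes are inverted.
\end{proof}

In particular, the first pair realizes the Shimura lift and the second the endoscopic lift, as predicted in \cite{G}.

\end{document}
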